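# A short proof that the pressure form is a Riemannian metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridgeman, Canary, Labourie and Sambarino proved that the pressure form is an analytic Riemannian metric on the space of regular, generic, irreducible, projective Anosov representations of a hyperbolic group. We give a short proof of the whole theorem, including the existence and analyticity of entropy and intersection. It uses Cannon's automaton, the thermodynamic formalism of one irreducible subshift, and linear algebra. Genericity is not needed.

## 1. Introduction

Let $\Gamma$ be a non-elementary word hyperbolic group and let $m\ge2$. Let $\rho:\Gamma\to \mathrm{SL}_m(\mathbb R)$ be projective Anosov (see §2). Write $\ell_\rho(\gamma)$ for the logarithm of the spectral radius of $\rho(\gamma)$. Let $R_T(\rho)$ be the set of conjugacy classes of infinite-order elements with $\ell_\rho\le T$. *Entropy*, *intersection* and *renormalised intersection* are defined by

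$$h(\rho)=\lim_{T\to\infty}\frac{\log \#R_T(\rho)}{T},\qquad
\mathbf I(\rho,\eta)=\lim_{T\to\infty}\frac1{\#R_T(\rho)}\sum_{[\gamma]\in R_T(\rho)}\frac{\ell_\eta(\gamma)}{\ell_\rho(\gamma)},\qquad
\mathbf J(\rho,\eta)=\frac{h(\eta)}{h(\rho)}\mathbf I(\rho,\eta).$$

On an analytic family $(\rho_u)$ of such representations, the *pressure form* $\mathbf p$ at $u$ is the Hessian of $u'\mapsto\mathbf J(\rho_u,\rho_{u'})$ at $u'=u$.

Let $G\subset \mathrm{SL}_m(\mathbb R)$ be a reductive subgroup. Consider the smooth points of $\operatorname{Hom}(\Gamma,G)$ that are irreducible on $\mathbb R^m$ and projective Anosov. Let $\mathcal C(\Gamma,G)$ be the set of their $G$-conjugacy classes. The open subset $\mathcal C_g(\Gamma,G)$ consists of the *generic* classes, for which the Zariski closure of the image contains an element whose centraliser is a maximal torus of $G$.

**Theorem A.** *The pressure form is an analytic $\operatorname{Out}(\Gamma)$-invariant Riemannian metric on the analytic manifold $\mathcal C(\Gamma,G)$, and hence on $\mathcal C_g(\Gamma,G)$.*

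The statement for $\mathcal C_g(\Gamma,G)$ is the main theorem of [BCLS, Theorem 1.4]. We deduce Theorem A from the following result. A dot denotes the derivative at $t=0$.

**Theorem B.** *Consider any analytic family of projective Anosov representations.*

1. *The limits above exist. The functions $h,\mathbf I,\mathbf J$ are positive and analytic, and $\mathbf J\ge1$ with equality on the diagonal. Thus $\mathbf p$ is analytic and positive semidefinite.*
2. *The velocity of an analytic path $\rho_t$ in the family is null for $\mathbf p$ if and only if $\dot\ell(\gamma)=0$ for every $\gamma$ of infinite order.*
3. *If this holds and $\rho_0$ is irreducible, there is a matrix $X$ with $\dot\rho(\gamma)=X\rho_0(\gamma)-\rho_0(\gamma)X$ for all $\gamma$.*

### Previous proofs

The proof in [BCLS] has a dynamical half and an algebraic half.

The dynamical half constructs a flow for each representation, proves that it is metric Anosov, and applies Pollicott's Markov coding. Analytic dependence comes from an extension of the Hirsch–Pugh–Shub section theorem. Hölder regularity of the coding was established in [CLT], and recently in a general framework in [DT].

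This half has been simplified twice. Bochi, Potrie and Sambarino [BPS] gave a more direct proof that limit maps vary analytically. Cantrell and Tanaka [CT] proved analyticity of intersection numbers using Cannon's automaton. They reduce to one component of the automaton by means of Patterson–Sullivan measures and the ergodic theory of Mineyev's flow.

The algebraic half [BCLS, §§9–10] starts from the relation $\dot\ell=K\ell$ satisfied by a null vector. It proves $K=0$ by diagonalising a generic element along the deformation and analysing infinite oscillating series. It concludes using cross ratios and projective frames. The extension to cusped groups in [BCKM] uses the same argument. Sambarino [S] obtains related, stronger independence results at Zariski dense points through Margulis invariants.

The simplest earlier route I know therefore combines [CT] and [BPS] with [BCLS, §§9–10].

### What is new

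The contribution is the proof, which has three main simplifications.

* A short topological argument shows that one component of Cannon's automaton suffices (Lemma 1). No flow is constructed, and no Markov partition or boundary measure is needed.
* The equality $K=0$ follows from an elementary fact about linear recurrence sequences (Lemma 6). This needs no genericity, diagonalisability or irreducibility.
* The matrix $X$ is written down from a single matrix coefficient. This replaces the argument with cross ratios and frames.

Ideas taken from earlier work are credited where they are used. I claim no priority for dropping genericity: a remark in the introduction of [S] states the key non-proportionality for irreducible representations without that hypothesis, and attributes it to [BCLS].

## 2. Standard facts

Constants $C,c>0$ and implied constants may depend on the group and the representations. They may change from line to line.

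### Hyperbolic groups

Fix an ordered finite symmetric generating set. A *line* is a bi-infinite geodesic $(g_n)_{n\in\mathbb Z}$ in the Cayley graph. Its endpoints $(g_{-\infty},g_{+\infty})$ lie in the space $\partial^2\Gamma$ of pairs of distinct boundary points.

We use the Morse lemma and its usual consequences. Lines with the same endpoints are within a uniform Hausdorff distance $\delta$. Endpoints are continuous under pointwise limits of geodesics. Lines with endpoints in a compact subset of $\partial^2\Gamma$ all meet one ball. We also use two classical theorems.

**(H1)** The action of $\Gamma$ on $\partial^2\Gamma$ is topologically transitive. The pairs $(\gamma^-,\gamma^+)$ of repelling and attracting points of infinite-order elements are dense in $\partial^2\Gamma$ [Gr, §8.2].

**(H2)** The *shortlex words*, that is, the lexicographically first geodesic words for the elements of $\Gamma$, form a regular language (Cannon; see [E, §§2.5, 3.4]).

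### Anosov representations

A representation $\rho$ is *projective Anosov* if there are continuous equivariant maps $\xi$ and $\theta$, from $\partial\Gamma$ to the one-dimensional subspaces and to the hyperplanes of $\mathbb R^m$, with two properties. First, $\xi(\zeta)\oplus\theta(\zeta')=\mathbb R^m$ whenever $\zeta\ne\zeta'$. Second, for every line with $g_0=e$ and all unit vectors $v\in\xi(g_{+\infty})$, $v'\in\theta(g_{-\infty})$,

$$\|\rho(g_n)^{-1}v\|\le Ce^{-cn}\,\|\rho(g_n)^{-1}v'\|\qquad(n\ge0).\tag{1}$$

In [L, GW, BCLS] this inequality is written along the orbits of Gromov's geodesic flow. By cocompactness and the Morse lemma, it is the same condition. It is an open condition on $\rho$ [GW, Theorem 5.13].

Let $\gamma$ have infinite order. Applying (1) along a line from $\gamma^-$ to $\gamma^+$ shows that $\rho(\gamma)$ is *proximal*: it has a simple eigenvalue of strictly largest modulus. The corresponding spectral projection has image $\xi(\gamma^+)$ and kernel $\theta(\gamma^-)$. In particular $\ell_\rho(\gamma)>0$.

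By compactness, the splittings attached to lines through $e$ are uniformly transverse. The matrix $\rho(g_n)^{-1}$ has determinant one and carries one such splitting to another. So if $r=\|\rho(g_n)^{-1}v\|$, then (1) shows that $r\,(e^{cn}r)^{m-1}$ is bounded. With new constants,

$$\|\rho(g_n)^{-1}v\|\le Ce^{-cn}.\tag{2}$$

### Thermodynamic formalism

Let $\Sigma$ be the space of infinite edge paths $x=x_0x_1\cdots$ in a finite strongly connected directed graph, with shift $\sigma$. For $0<\kappa<1$, let $\mathcal F_\kappa$ be the Banach space of functions whose oscillation on cylinders of length $n$ is $O(\kappa^n)$. Put $S_n\varphi=\sum_{0\le i<n}\varphi\circ\sigma^i$ and

$$P(\varphi)=\lim_{n\to\infty}\frac1n\log\sum_{\text{paths } w\text{ of length }n}\exp\sup_{[w]}S_n\varphi .$$

If the graph is more than a single circuit, then $P(0)>0$. We use the following facts [B, Chapter 1], [PP, Chapters 3–4].

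**(T1)** Each $\varphi\in\mathcal F_\kappa$ has a Gibbs measure: an invariant probability measure $\mu_\varphi$ with $\mu_\varphi[x_0\cdots x_{n-1}]\asymp e^{S_n\varphi(x)-nP(\varphi)}$, uniformly in $x$ and $n$.

**(T2)** $P$ is convex and analytic on $\mathcal F_\kappa$, and $dP_\varphi(\psi)=\int\psi\,d\mu_\varphi$.

**(T3)** $d^2P_\varphi(\psi,\psi)=0$ if and only if there is a constant $a$ with $S_n\psi(x)=na$ whenever $\sigma^nx=x$. In that case $a=\int\psi\,d\mu_\varphi$.

These facts are often stated for aperiodic graphs. If the period is $k$, apply them to $\sigma^k$ and $S_k\varphi$ on one cyclic class.

## 3. One component of the automaton suffices

Take a deterministic finite automaton for the shortlex words, and delete the states that lie on no accepted path. Subwords of shortlex words are shortlex. So every path $w$ in the resulting labelled graph, from any starting vertex, spells the shortlex word of an element $\bar w\in\Gamma$. Every element is spelled by at least one path, and by boundedly many.

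For a strongly connected component $\mathcal A$ of this graph, an *$\mathcal A$-line* is a line whose increments $g_n^{-1}g_{n+1}$ are the labels of a bi-infinite path in $\mathcal A$.

**Lemma 1.** *There is a component $\mathcal A$ such that every pair in $\partial^2\Gamma$ is the pair of endpoints of an $\mathcal A$-line.*

*Proof.* Let $Z_{\mathcal A}\subset\partial^2\Gamma$ be the set of endpoint pairs of $\mathcal A$-lines. It is $\Gamma$-invariant. It is also closed. Indeed, $\mathcal A$-lines whose endpoints converge in $\partial^2\Gamma$ all meet one ball. After reindexing, a subsequence of the lines and of their paths converges.

Let $\gamma$ have infinite order. The shortlex geodesics from $e$ to $\gamma^k$ stay within a bounded distance of $\{e,\gamma,\dots,\gamma^k\}$, independently of $k$. A path never returns to a component it has left. Hence, for some $\mathcal A$, these geodesics contain arbitrarily long segments spelled in $\mathcal A$. Translate the midpoints of these segments into a fixed ball by powers of $\gamma$, and pass to a limit. This gives an $\mathcal A$-line from $\gamma^-$ to $\gamma^+$.

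By the density in (H1), the finitely many closed sets $Z_{\mathcal A}$ cover $\partial^2\Gamma$. So one of them has nonempty interior. By transitivity it is dense, hence equal to $\partial^2\Gamma$. ∎

Fix this $\mathcal A$ and its path space $\Sigma$. Since $\partial^2\Gamma$ is uncountable, $\mathcal A$ is more than a single circuit. For $x\in\Sigma$, put $g_n(x)=\overline{x_0\cdots x_{n-1}}$ and $x^+=\lim g_n(x)\in\partial\Gamma$. A bi-infinite path $x$ likewise gives a line with $g_0=e$ and endpoints $x^\pm$.

A *cycle* is a closed path $w$ in $\mathcal A$ of length $|w|\ge1$, with a specified starting point. Repeating $w$ in both directions gives a line through $e$ that is translated by $\bar w$. So $\bar w$ has infinite order and attracting point $(w^\infty)^+$.

Versions of the next lemma appear in [C] and [CR, Lemma 4.2].

**Lemma 2.**

*(a) Every infinite-order $\gamma$ has a positive power conjugate to $\bar w$ for some cycle $w$.*

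*(b) Given a cycle $w$, at most $C|w|$ cycles spell a conjugate of $\bar w$.*

*Proof.* (a) Take an $\mathcal A$-line $(g_n)$ from $\gamma^-$ to $\gamma^+$. After conjugating $\gamma$, we may assume $g_0=e$. The translates of this line by powers of $\gamma$ have the same endpoints. Therefore

$$\gamma^k=g_{n_k}b_k,\qquad |b_k|\le\delta,\qquad n_k\to+\infty\ \text{ as }k\to+\infty.\tag{3}$$

Choose $j<k$ such that $n_j<n_k$, $b_j=b_k$, and the path is at the same vertex at times $n_j$ and $n_k$. The cycle between these times spells $b_j\gamma^{k-j}b_j^{-1}$.

(b) Suppose a cycle $w'$ spells $g^{-1}\bar wg$. The $g$-translate of the line of $w'$ passes through $g$ and has the same endpoints as the line of $w$. So $g=\bar w^k\bar a\,b$, with $k\in\mathbb Z$, $a$ a prefix of $w$, and $|b|\le\delta$. Thus $g^{-1}\bar wg=(\bar ab)^{-1}\bar w(\bar ab)$ takes $O(|w|)$ values. Each is spelled by boundedly many paths. ∎

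## 4. The potential

For a projective Anosov representation $\rho$ and $x\in\Sigma$, put $E(x)=\xi(x^+)$ and

$$f_\rho(x)=-\log\|\rho(\bar x_0)^{-1}v\|,\qquad v\in E(x),\ \|v\|=1 .$$

Since $\rho(\bar x_0)^{-1}E(x)=E(\sigma x)$, we have $S_nf_\rho(x)=-\log\|\rho(g_n(x))^{-1}v\|$. By (2) and proximality,

$$S_nf_\rho\ge cn-C,\qquad S_{|w|}f_\rho(w^\infty)=\ell_\rho(\bar w)\quad\text{for every cycle }w.\tag{4}$$

The next proof is a complex contraction argument in the spirit of Ruelle [R] and of [BPS].

**Lemma 3.** *For an analytic family $(\rho_u)$ of projective Anosov representations, $u\mapsto f_{\rho_u}$ is locally an analytic map into some $\mathcal F_\kappa$.*

*Proof.* Work near $u=0$, and extend the images of the generators holomorphically to a complex polydisc $U$. Let $E$ and $\theta$ refer to $\rho_0$. For a bi-infinite path $x$, choose a unit vector $v\in E(x)$ and put

$$B(x)=\{[v+v']:\ v'\in\theta(x^-)\otimes\mathbb C,\ \|v'\|\le1\}\subset\mathbb P(\mathbb C^m).$$

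Use $v'$ as a coordinate on this ball. By uniform transversality, these charts are uniformly bi-Lipschitz.

By (1), there is $N$ such that $\rho_0(g_N(x))$ maps $B(\sigma^Nx)$ into $B(x)$ by a linear map of norm at most $1/4$. Only finitely many words occur here, and the splittings range over a compact set. So after shrinking $U$, the map $\rho_u(g_N(x))$ sends $B(\sigma^Nx)$ into $B(x)$ and is $\frac12$-Lipschitz, for all $x$ and all $u\in U$. The compact sets

$$B_k(u,x)=\rho_u(g_{kN}(x))\,B(\sigma^{kN}x)$$

are therefore nested and have diameter $O(2^{-k})$. They shrink to a point $E_u(x)$. This point is holomorphic in $u$, being the uniform limit of $\rho_u(g_{kN}(x))E(\sigma^{kN}x)$.

By uniform continuity of $E$, there is $n_0$ such that $E(y)\in B(x)$ whenever $x_i=y_i$ for $0\le i<n_0$. If $x_i=y_i$ for $0\le i<kN+n_0$, then $B_k(u,x)$ and $B_k(u,y)$ both contain $\rho_u(g_{kN}(y))E(\sigma^{kN}y)$. Hence $d(E_u(x),E_u(y))=O(2^{-k})$. So $E_u$ is a Hölder function on the one-sided space $\Sigma$, uniformly in $u$.

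Let $u$ be real, and let $x$ be periodic with cycle $w$. The iterates of $\rho_u(\bar w)^N$ attract all of $B(x)$ to $E_u(x)$. So $E_u(x)$ is the attracting eigenline $\xi_u(x^+)$. Periodic paths are dense, so $E_u(x)=\xi_u(x^+)$ for every $x$.

Put $q(v)=\sum v_i^2$. For real $u$ we have shown that

$$f_{\rho_u}(x)=-\tfrac12\log\frac{q(\rho_u(\bar x_0)^{-1}v)}{q(v)},\qquad 0\ne v\in E_u(x).$$

By Cauchy's estimates, $E_u$ tends uniformly to the real map $E$ as $u\to0$. Hence, on a smaller polydisc, the right side is holomorphic in $u$ for each $x$ and is bounded in the norm of $\mathcal F_\kappa$, where $\kappa=2^{-1/N}$. Cauchy's formula bounds its Taylor coefficients in that norm. So its Taylor series converges in $\mathcal F_\kappa$. ∎

## 5. Entropy, intersection and the Hessian

Fix projective Anosov representations $\rho$ and $\eta$. By strong connectedness, any initial segment $x_0\cdots x_{n-1}$ of a path $x\in\Sigma$ can be *closed up* to a cycle $w$ by appending boundedly many edges. Each cycle arises from boundedly many segments. Hölder continuity and (4) give

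$$\ell_\rho(\bar w)=S_nf_\rho(x)+O(1),\qquad \ell_\eta(\bar w)=S_nf_\eta(x)+O(1).\tag{5}$$

**Lemma 4.** *There is a bounded-to-one map $[\gamma]\mapsto w$, from infinite-order conjugacy classes to cycles, with $\ell_\rho(\gamma)=\ell_\rho(\bar w)+O(1)$ and $\ell_\eta(\gamma)=\ell_\eta(\bar w)+O(1)$.*

*Proof.* By (3) with $k=1$, the class has a representative $\gamma=g_n(x)b$. Here $x$ is a bi-infinite path with $x^+=\gamma^+$, $n\in\mathbb Z$ and $|b|\le\delta$. For a unit vector $v\in\xi(\gamma^+)$,

$$0<\ell_\rho(\gamma)=-\log\|\rho(\gamma)^{-1}v\|=-\log\|\rho(g_n(x))^{-1}v\|+O(1).$$

If $n\le0$, the right side is $-S_{|n|}f_\rho(\sigma^nx)+O(1)$, so $|n|$ is bounded by (4). This concerns finitely many classes, to which we assign any cycle.

If $n\ge1$, the right side is $S_nf_\rho(x)+O(1)$, and the same computation applies to $\eta$. Close up $x_0\cdots x_{n-1}$ to $w$ and use (5). Since $\bar w^{-1}\gamma$ has bounded word length, the map is bounded-to-one. ∎

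With (4), this shows that each $R_T(\rho)$ is finite and that $\ell_\eta/\ell_\rho$ is bounded. With the definition of $P$, it gives, for real $a$ and $b$,

$$P(af_\rho+bf_\eta)<0\quad\Longrightarrow\quad\sum_{[\gamma]}e^{a\ell_\rho(\gamma)+b\ell_\eta(\gamma)}<\infty.\tag{6}$$

By (T2) and (4), the function $s\mapsto P(-sf_\rho)$ has derivative at most $-c$. It is positive at $0$, so it has a unique zero $h$, and $h>0$. Put $\Phi_\rho=-hf_\rho$ and $\mu=\mu_{\Phi_\rho}$.

**Proposition 5.** *The limits defining entropy and intersection exist, and*

$$h(\rho)=h,\qquad \mathbf I(\rho,\eta)=\frac{\int f_\eta\,d\mu}{\int f_\rho\,d\mu}.$$

*Proof.* For $s>h$, (6) gives $\#R_T(\rho)\le e^{sT}\sum e^{-s\ell_\rho(\gamma)}=O(e^{sT})$.

For the lower bound, stop each $x\in\Sigma$ at the first $n$ with $S_nf_\rho(x)\ge T$. Then $n=O(T)$ and $S_nf_\rho(x)=T+O(1)$. The resulting cylinders cover $\Sigma$, and each has measure $O(e^{-hT})$ by (T1). So there are at least $ce^{hT}$ of them. Close them up and apply (5) and Lemma 2(b). This gives

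$$\#R_{T+C}(\rho)\ge c\,e^{hT}/T,$$

and so $h(\rho)=h$.

For the intersection we use large deviations, as do [CT]. Let $I$ be the stated ratio of integrals. Fix $\varepsilon>0$ and a sign, and put $\psi=\pm(f_\eta-If_\rho)-\varepsilon f_\rho$. Then $\int\psi\,d\mu<0$. By (T2), $P(-hf_\rho+t\psi)<0$ for some $t>0$. By continuity, $P(-sf_\rho+t\psi)<0$ for some $s\in(0,h)$.

Each class in $R_T(\rho)$ with $\pm(\ell_\eta/\ell_\rho-I)\ge\varepsilon$ contributes at least $e^{-sT}$ to the corresponding convergent series (6). So there are $O(e^{sT})=o(\#R_T(\rho))$ such classes. Since $\ell_\eta/\ell_\rho$ is bounded, its average over $R_T(\rho)$ tends to $I$. ∎

Counting only primitive classes gives the same limits, since $R_T(\rho)$ contains $O(T\,\#R_{T/2}(\rho))$ proper powers.

**Proof of Theorem B(1).** By Lemma 3, (T2) and the implicit function theorem, $h$ and $\Phi_\rho$ depend analytically on $\rho$. Proposition 5 gives

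$$\mathbf J(\rho,\eta)=\frac{dP_{\Phi_\rho}(\Phi_\eta)}{dP_{\Phi_\rho}(\Phi_\rho)}.$$

So $\mathbf J$ and $\mathbf I$ are analytic. Since $P$ is convex and vanishes at $\Phi_\rho$ and $\Phi_\eta$, we have $dP_{\Phi_\rho}(\Phi_\eta-\Phi_\rho)\le0$. The denominator above is negative, so $\mathbf J\ge1$. Clearly $\mathbf J(\rho,\rho)=1$. ∎

We now compute the Hessian as in [M, BCLS]. Let $\rho_t$ be an analytic path with velocity $V$, and put $\Phi_t=\Phi_{\rho_t}$ and $\mu=\mu_{\Phi_0}$. Differentiating $P(\Phi_t)=0$ gives

$$\int\dot\Phi\,d\mu=0,\qquad d^2P_{\Phi_0}(\dot\Phi,\dot\Phi)+\int\ddot\Phi\,d\mu=0.$$

Therefore

$$\mathbf p(V,V)=\frac{\int\ddot\Phi\,d\mu}{\int\Phi_0\,d\mu}=\frac{d^2P_{\Phi_0}(\dot\Phi,\dot\Phi)}{-\int\Phi_0\,d\mu}.$$

By (T3), $V$ is null exactly when all periodic sums of $\dot\Phi$ vanish. Using (4), Lemma 2(a) and $\ell(\gamma^k)=k\ell(\gamma)$, we obtain

$$\mathbf p(V,V)=0\iff\dot\ell(\gamma)=K\ell(\gamma)\ \text{ for all infinite-order }\gamma,\qquad\text{where }K=-\dot h/h.\tag{7}$$

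## 6. Null vectors

### A lemma on sequences

An *exponential polynomial* is a sequence $y(n)=\sum_z Q_z(n)z^n$, $n\ge0$. The sum is over finitely many $z\in\mathbb C^*$, and the $Q_z$ are polynomials. The *roots* of $y$ are the $z$ with $Q_z\ne0$. Matrix coefficients of the powers of an invertible matrix are exponential polynomials.

The generating function of $y$ is rational, with poles exactly at the reciprocals of the roots. So the expression for $y$ is unique. Moreover, **if $y(n)=O(r^n)$, then all roots of $y$ have modulus at most $r$.**

Exponential polynomials form a ring. Since $\log|zz'|=\log|z|+\log|z'|$, the formula

$$Dy=\sum_z(\log|z|)\,Q_z(n)z^n$$

defines a derivation of this ring.

**Lemma 6.** *Let $y=1+\epsilon$ be a real exponential polynomial, where $\epsilon\neq0$ has all its roots in the open unit disc. Suppose that $y$ has exactly one root $\nu$ of least modulus, and that its coefficient is a constant $b$. Then no exponential polynomial agrees with $y\log y$ for all large $n$.*

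*Proof.* Suppose that $Y$ does. We first justify the identity obtained by formally applying $D$ to $Y/y=\log y$, namely

$$y\,DY-Y\,Dy=y\,Dy.\tag{8}$$

Choose $s<1$ with $\epsilon(n)=O(s^n)$. Let $L_N(x)=\sum_{k=1}^N(-1)^{k-1}x^k/k$, and put $W_N=Y-yL_N(\epsilon)$. Both $W_N$ and $\epsilon^N$ are $O(s^{Nn})$ as $n\to\infty$, so their roots have modulus at most $s^N$. Since $(1+x)L_N'(x)=1-(-x)^N$,

$$y\,DY-Y\,Dy-y\,Dy=y\,DW_N-W_N\,Dy-(-\epsilon)^Ny\,Dy .$$

All roots of the right side have modulus at most $s^N$, and the left side does not depend on $N$. So the left side has no roots. This proves (8).

Now compare the roots of least modulus in (8). On the right the least modulus is $|\nu|^2$, from the term $b^2(\log|\nu|)\nu^{2n}$. In particular $Y\ne0$. Let $r$ be the least modulus of a root of $Y$, and let $Y_*$ be the sum of the terms of $Y$ whose roots have that modulus. The left side has no root of modulus less than $r|\nu|$, and its terms of modulus $r|\nu|$ add up to

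$$(\log r-\log|\nu|)\,b\,\nu^n\,Y_* .$$

If $r\ne|\nu|$, the least modulus on the left is $r|\nu|\ne|\nu|^2$. If $r=|\nu|$, the left side has no root of modulus $|\nu|^2$. Both cases contradict (8). ∎

### Proof of Theorem B(2) and B(3)

Suppose first that $\dot\ell\equiv0$. Then $\int\dot f\,d\mu=0$ by (4) and (T3). Since $\int\dot\Phi\,d\mu=0$, we get $\dot h=0$. So $V$ is null by (7).

Conversely, suppose that $V$ is null, so that $\dot\ell=K\ell$. Write $\rho=\rho_0$. Fix infinite-order elements $\alpha,\beta$ whose four fixed points are distinct.

Let $\lambda_t$ be the top eigenvalue of $\rho_t(\alpha)$, and $p_t$ its spectral projection. Conjugate $\rho_t$ by the matrix $p_0p_t+(1-p_0)(1-p_t)$, which is the identity at $t=0$. This leaves $\ell$ unchanged and alters $\dot\rho$ by a term $X_0\rho-\rho X_0$, so it affects neither conclusion. It makes $p_t$ equal to a constant projection $p=\omega(\cdot)\,v$. Here $v$ spans $\xi_t(\alpha^+)$ and $\ker\omega=\theta_t(\alpha^-)$. Put

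$$F_t(\gamma)=\omega(\rho_t(\gamma)v),\qquad F=F_0 .$$

**Step 1. For all $\gamma\in\Gamma$, with the convention $0\log0=0$,**

$$\dot F(\gamma)=K\,F(\gamma)\log|F(\gamma)|.\tag{9}$$

This limiting argument comes from [BCLS, §9.2]. We have $\lambda_t^{-k}\rho_t(\alpha)^k=p+A_t^k$, where $A_0$ has spectral radius less than one. As $k\to\infty$, both $A_0^k$ and the derivative $\sum_{i<k}A_0^i\dot AA_0^{k-1-i}$ tend to zero. Hence

$$\lambda_t^{-k}\rho_t(\alpha^k\gamma)\longrightarrow p\rho_t(\gamma)$$

in value and in first derivative at $t=0$. The limit has rank one and trace $F_t(\gamma)$.

If $F(\gamma)\ne0$, the limit is proximal, so the logarithm of the spectral radius is analytic near it. Therefore

$$\ell(\alpha^k\gamma)-k\ell(\alpha)\to\log|F(\gamma)|,\qquad
\dot\ell(\alpha^k\gamma)-k\dot\ell(\alpha)\to\dot F(\gamma)/F(\gamma).$$

The first limit shows that $\alpha^k\gamma$ has infinite order for large $k$. Now $\dot\ell=K\ell$ gives (9).

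If $F(\gamma)=0$, then $\gamma\alpha^+=\alpha^-$ by transversality. So for every $t$ the vector $\rho_t(\gamma)v$ spans $\xi_t(\alpha^-)$. This is the eigenline of $\rho_t(\alpha)$ for its eigenvalue of least modulus, and $p$ kills it. Thus $F_t(\gamma)\equiv0$, and (9) holds.

**Step 2. $K=0$.**

As in [BCLS], we test (9) on the powers of $\beta$. Both $F(\beta^n)$ and $\dot F(\beta^n)$ are exponential polynomials, because they are matrix coefficients of the powers of

$$\begin{pmatrix}\rho(\beta)&\dot\rho(\beta)\\0&\rho(\beta)\end{pmatrix}.$$

Since $\rho(\beta)$ and its inverse are proximal, $\rho(\beta)$ has simple eigenvalues $z_+$ and $z_-$ of strictly largest and strictly least modulus. Their spectral projections $\pi_\pm$ have image $\xi(\beta^\pm)$ and kernel $\theta(\beta^\mp)$. The coefficient of $z_\pm^n$ in $F(\beta^n)$ is $a_\pm=\omega(\pi_\pm v)$. It is nonzero by transversality, because $\alpha^+\ne\beta^\mp$ and $\beta^\pm\ne\alpha^-$.

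So $y(n)=F(\beta^n)/(a_+z_+^n)$ satisfies the hypotheses of Lemma 6, with $\nu=z_-/z_+$. If $K\ne0$, then (9) gives, for large $n$,

$$y(n)\log y(n)=\frac{\dot F(\beta^n)}{Ka_+z_+^n}-\bigl(\log|a_+|+n\log|z_+|\bigr)\,y(n).$$

The right side is an exponential polynomial, contradicting Lemma 6. Hence $K=0$, which proves B(2).

**Step 3. Construction of $X$.**

Assume that $\rho$ is irreducible. We use the infinitesimal form of the classical fact that one nonzero matrix coefficient determines an irreducible representation.

Extend $\rho$ and $\dot\rho$ linearly to the group algebra $\mathbb R\Gamma$. By the product rule, and by (9) with $K=0$,

$$\dot\rho(\gamma a)=\dot\rho(\gamma)\rho(a)+\rho(\gamma)\dot\rho(a),\qquad \omega(\dot\rho(a)v)=0\qquad(\gamma\in\Gamma,\ a\in\mathbb R\Gamma).$$

By irreducibility, $\rho(\mathbb R\Gamma)v=\mathbb R^m$. Define

$$X(\rho(a)v)=\dot\rho(a)v .$$

To see that $X$ is well defined, suppose that $\rho(a)v=0$. Then for all $\gamma$,

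$$0=\omega(\dot\rho(\gamma a)v)=\omega(\rho(\gamma)\dot\rho(a)v).$$

So the orbit of $\dot\rho(a)v$ spans an invariant subspace of $\ker\omega$, which forces $\dot\rho(a)v=0$.

Applied to $v$, the product rule now reads $X\rho(\gamma)=\dot\rho(\gamma)+\rho(\gamma)X$. This proves B(3). ∎

## 7. Proof of Theorem A

Irreducibility and the Anosov property are open conditions. So the representations defining $\mathcal C(\Gamma,G)$ form an open subset $\widetilde{\mathcal C}$ of the smooth locus of $\operatorname{Hom}(\Gamma,G)$. We recall why $G/(G\cap\{\pm1\})$ acts freely and properly on it.

A matrix commuting with $\rho(\Gamma)$ preserves the top eigenline of a proximal element. It therefore has a real eigenvalue, and is scalar by irreducibility. This gives freeness.

Next suppose that $\rho_n\to\rho$ and $g_n\rho_ng_n^{-1}\to\rho'$ in $\widetilde{\mathcal C}$. Any limit point of $g_n/\|g_n\|$ is a nonzero intertwiner of irreducible representations, hence is invertible. Since $\det g_n=1$, the sequence $g_n$ is bounded. This gives properness.

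Thus $\mathcal C(\Gamma,G)$ is an analytic manifold. The quotient map has local analytic sections, and the tangent space at $[\rho]$ is $T_\rho\widetilde{\mathcal C}/T_\rho(G\cdot\rho)$.

The function $\mathbf J$ is invariant under conjugation in each variable. It is also invariant under the diagonal action of $\operatorname{Aut}(\Gamma)$, which only permutes conjugacy classes. By Theorem B(1), $\mathbf p$ is an analytic, positive semidefinite, $\operatorname{Out}(\Gamma)$-invariant form on $\mathcal C(\Gamma,G)$.

Finally, lift a null vector to the velocity of an analytic path $\rho_t$ in $\widetilde{\mathcal C}$ with $\rho_0=\rho$. By Theorem B(3),

$$X-\operatorname{Ad}(\rho(\gamma))X=\dot\rho(\gamma)\rho(\gamma)^{-1}\in\mathfrak g\qquad\text{for all }\gamma\in\Gamma.$$

Since $G$ is reductive, its Lie algebra $\mathfrak g$ has an $\operatorname{Ad}(G)$-invariant complement in $\mathfrak{gl}_m(\mathbb R)$. We may therefore replace $X$ by its $\mathfrak g$-component. Then $\dot\rho$ is tangent to the orbit $G\cdot\rho$, so the null vector is zero. ∎
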